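\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\conv}{conv}

\title{Sharper counts of interval graphs, nerves of convex sets\\ and collapsible complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that $n$ convex sets in the plane can form $\exp\bigl((\frac34+o(1))n^2\log n\bigr)$ different nerves, which determines a constant sought by Bukh and Jeffs. In $\R^d$ we find the logarithm of the number of nerves up to a factor smaller than $e$, whereas the earlier bounds differed by a factor exponential in $d$. For $d=1$ we obtain an asymptotic formula for the number of labeled interval graphs. We also find the logarithm of the number of $d$-collapsible complexes asymptotically for every $d$, and thereby disprove a conjecture of Bukh and Jeffs.
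\end{abstract}

\section{Introduction}

The \emph{nerve} of nonempty convex sets $C_1,\dots,C_n$ is the simplicial complex on $[n]=\{1,\dots,n\}$ whose faces are the sets $\sigma$ with $\bigcap_{i\in\sigma}C_i\ne\emptyset$. The complexes that arise from convex sets in $\R^d$ are called \emph{$d$-representable}. We may take the sets to be polytopes: choose a point in every nonempty intersection, and shrink each $C_i$ to the convex hull of the chosen points in it.

Suppose that a face $\sigma$ of a complex has at most $d$ vertices and lies in only one maximal face. The removal of all faces containing $\sigma$ is then a \emph{$d$-collapse}. A complex is \emph{$d$-collapsible} if all of its faces can be removed by successive $d$-collapses. Wegner \cite{Wegner} showed that every $d$-representable complex is $d$-collapsible.

Let $f_d(n)$ and $g_d(n)$ be the numbers of $d$-representable and $d$-collapsible complexes on $[n]$. Bukh and Jeffs \cite{BJ} proved that $\log f_d(n)=\Theta(n^d\log n)$ and $\log g_d(n)=\Theta(n^{d+1})$. We sharpen each of their three main theorems, which to our knowledge were the best results available. Throughout, $d$ is fixed, implied constants may depend on $d$, and $\log$ is the natural logarithm.

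\paragraph{The line.}
The number $f_1(n)$ counts the interval graphs on $[n]$. Hanlon \cite{Hanlon} studied interval graphs by generating functions, and Gavoille and Paul \cite{GavoillePaul} showed that $\log f_1(n)\sim 2n\log n$. Bukh and Jeffs compared $f_1(n)$ with the number $a(n)$ of interval orders on $[n]$, which had been estimated by Brightwell and Keller \cite{BK}. Their inequalities $\binom n2a(n-2)\le f_1(n)\le a(n)$ determine $f_1(n)$ up to a factor of order $n^2$. We prove that $f_1(n)\sim a(n)/2$.

\begin{theorem}\label{thm:line}
The number of interval graphs on $[n]$ is
\[
f_1(n)=\Bigl(1+O\Bigl(\frac1{\log n}\Bigr)\Bigr)\frac{6\sqrt3}{\pi^{5/2}}\,(n!)^2\sqrt n\,\Bigl(\frac6{\pi^2}\Bigr)^n .
\]
\end{theorem}

\paragraph{The plane and beyond.}
For $d\ge2$, the results of \cite{BJ} place $\log f_d(n)/(n^d\log n)$ between $3/d^d-o(1)$ and $2/(d-1)!+o(1)$. The ratio of these constants grows exponentially with $d$. We bring it down to $(1-1/d)^{1-d}<e$.

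\begin{theorem}\label{thm:general}
For every $d\ge2$,
\[
\Bigl(1-\frac1d\Bigr)^{d-1}\frac2{d!}\,n^d\log n-O(n^d)\le\log f_d(n)\le\frac2{d!}\,n^d\log n+O(n^d).
\]
\end{theorem}

Bukh and Jeffs asked for the leading constant when $d=2$, which they had confined to the interval $[\frac34,2]$. Our main result is that their construction attains the true value.

\begin{theorem}\label{thm:plane}
We have $\log f_2(n)=\frac34n^2\log n+O(n^2\log\log n)$.
\end{theorem}

For collapsible complexes we find the leading constant in every dimension.

\begin{theorem}\label{thm:collapsible}
For every $d\ge1$,
\[
\log_2g_d(n)=\Bigl(\frac d{d+1}\Bigr)^d\frac{n^{d+1}}{(d+1)!}+o(n^{d+1}).
\]
\end{theorem}

In \cite{BJ} this constant was shown to lie between $1/(d+1)^{d+1}$ and $1/(d+1)!$, and the lower value was conjectured to be correct. That is so for $d=1$, by the theorem of Bender, Richmond and Wormald \cite{BRW} on chordal graphs. Theorem~\ref{thm:collapsible} shows that the true constant is $d^d/d!$ times the conjectured one, so the conjecture fails for all $d\ge2$.

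\section{Nerves in any dimension: proof of Theorem \ref{thm:general}}\label{sec:general}

\paragraph{Upper bound.}
Both of our upper bounds on $f_d(n)$ rest on the next lemma. It is a variant of the known fact that an acyclic orientation of a graph is determined by its out-degrees (see \cite{MT}).

\begin{lemma}\label{lem:degrees}
Let $\Gamma$ be a finite graph with a nonempty interval $[\ell_v,r_v]$ attached to each vertex $v$. Put
\[
D^+(v)=\#\{w\sim v:\ell_w\le r_v\},\qquad D^-(v)=\#\{w\sim v:r_w\ge\ell_v\}.
\]
Then $\Gamma$, $D^+$ and $D^-$ determine which pairs of adjacent vertices have intersecting intervals.
\end{lemma}

\begin{proof}
It suffices to recover the set $A=\{(v,w):v\sim w,\ \ell_w\le r_v\}$. Let $A'$ be the corresponding set for another system of intervals with the same $D^+$ and $D^-$. Then $|A|=|A'|$. Using the endpoints of the first system in all three sums, we also have
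\[
\sum_{(v,w)\in A}(r_v-\ell_w)=\sum_v\bigl(D^+(v)r_v-D^-(v)\ell_v\bigr)=\sum_{(v,w)\in A'}(r_v-\ell_w).
\]
The terms indexed by $A\setminus A'$ are nonnegative, and those indexed by $A'\setminus A$ are negative. Hence $A'\subseteq A$, and so $A'=A$.
\end{proof}

Let $\Delta$ be the nerve of polytopes $C_1,\dots,C_n\subset\R^d$. For a $d$-element face $\sigma$, let $I_\sigma$ be the projection of $\bigcap_{i\in\sigma}C_i$ to the first coordinate axis. We use the following observation from \cite{BJ}: a $(d+1)$-set $\tau$ is a face if and only if all its $d$-subsets $\sigma$ are faces and their intervals $I_\sigma$ have a common point. The nontrivial direction is Helly's theorem in the hyperplane above that point.

Let $\Gamma$ be the graph on the $d$-element faces in which two faces are adjacent if they share $d-1$ elements. The $d$-subsets of $\tau$ are pairwise adjacent, and pairwise intersecting intervals have a common point. By Lemma~\ref{lem:degrees}, the faces with at most $d$ elements and the functions $D^\pm$ therefore determine the faces with $d+1$ elements. By Helly's theorem they determine $\Delta$. All degrees in $\Gamma$ are less than $dn$, so
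\[
f_d(n)\le2^{O(n^d)}(dn)^{2\binom nd}.
\]
This is the upper bound in Theorem~\ref{thm:general}.

\paragraph{Lower bound.}
As in \cite{BJ}, we place independent interval graphs on many edges of a polytope. The gain comes from using an edge for \emph{every} $(d-1)$-subset of an $m$-set, rather than for the transversals of a partition. The coordinates below grow at very different rates, in the spirit of the stretched grid of \cite{BMN}.

\begin{proposition}\label{prop:segments}
Let $m\ge r\ge0$. There are segments $s_\rho\subset\R^{r+1}$ of positive length, for $\rho\in\binom{[m]}r$, and affine functions $h_{\rho,a}$ on $\R^{r+1}$, for $a\in\rho$, such that
\begin{itemize}
\item[(i)] $h_{\rho,a}=0$ on $s_\rho$;
\item[(ii)] $h_{\rho,a}>0$ on $s_{\rho'}$ whenever $\rho'\ne\rho$ and $a\in\rho'$;
\item[(iii)] $\sum_{a\in\rho}h_{\rho,a}<0$ on $s_{\rho'}$ whenever $\rho'\ne\rho$.
\end{itemize}
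\end{proposition}

\begin{proof}
We use induction on $r$. For $r=0$ any segment will do. Let $r\ge1$. It is enough to find points $p_\rho$ that satisfy (i)--(iii) in place of the segments. Indeed, the $r$ functions $h_{\rho,a}$ then vanish on a line through $p_\rho$, and we may take $s_\rho$ to be a sufficiently short piece of that line around $p_\rho$.

Take $s_\eta\subset\R^r$ and $h_{\eta,a}$, for $\eta\in\binom{[m]}{r-1}$, from the induction hypothesis, and put $H_\eta=-\sum_{a\in\eta}h_{\eta,a}$. Choose distinct equally spaced points $q_{\eta,1},\dots,q_{\eta,m}$ on $s_\eta$, and an affine function $u_\eta$ on $\R^r$ with $u_\eta(q_{\eta,c})=c$ for all $c\in[m]$. There is $\delta>0$ such that, whenever $\eta'\ne\eta$, the function $H_\eta$ and the functions $h_{\eta,a}$ with $a\in\eta\cap\eta'$ are at least $\delta$ on $s_{\eta'}$. Let $R$ be an upper bound for all the functions $|h_{\eta,a}|$ and $|u_\eta-c|+1$, $c\in[m]$, on all the segments. Fix
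\[
N>rR/\delta,\qquad M>\max\bigl(2,(2N+1)R\bigr).
\]

Write an $r$-set as $\rho=\eta\cup\{c\}$, where $c=\max\rho$. With coordinates $(x,z)\in\R^r\times\R$, define
\begin{gather*}
p_\rho=(q_{\eta,c},M^{-c}),\qquad \psi_\rho(x,z)=M^cz-1+u_\eta(x)-c,\\
h_{\rho,a}=2Nh_{\eta,a}(x)+\psi_\rho\quad(a\in\eta),\qquad h_{\rho,c}=NH_\eta(x)-r\psi_\rho .
\end{gather*}
These functions vanish at $p_\rho$, and $\sum_{a\in\rho}h_{\rho,a}=-NH_\eta-\psi_\rho$. We evaluate them at $p_{\rho'}$, where $\rho'=\eta'\cup\{c'\}\ne\rho$ and $c'=\max\rho'$.

Suppose first that $\eta'=\eta$. Then $H_\eta$ and all $h_{\eta,a}$ vanish. With $k=c'-c\ne0$ we have $\psi_\rho=M^{-k}-1+k$, which is positive because $M>2$. Since $c\notin\rho'$, both (ii) and (iii) follow.

Suppose now that $\eta'\ne\eta$. We always have $\psi_\rho\ge-R$. Moreover, $\psi_\rho\le R$ if $c'\ge c$, and $\psi_\rho\ge M-R$ if $c'<c$. The sum in (iii) is thus at most $-N\delta+R<0$. For (ii), an element $a\in\rho\cap\rho'$ is of one of three kinds.
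\begin{itemize}
\item If $a\in\eta\cap\eta'$, then $h_{\rho,a}\ge2N\delta-R>0$.
\item If $a\in\eta$ and $a=c'$, then $c'<c$, so $h_{\rho,a}\ge-2NR+M-R>0$.
\item If $a=c$, then $c'\ge c$, so $h_{\rho,a}\ge N\delta-rR>0$.\qedhere
\end{itemize}
\end{proof}

\begin{corollary}\label{cor:lower}
If $d\ge2$ and $d-1\le m<n$, then $f_d(n)\ge f_1(n-m)^{\binom m{d-1}}$.
\end{corollary}

\begin{proof}
Apply Proposition~\ref{prop:segments} with $r=d-1$, and let $V=[n]\setminus[m]$. For each $\rho$ choose an interval graph $G_\rho$ on $V$, and represent it by closed intervals $I_{\rho,v}\subseteq s_\rho$. Put
\[
C_a=\conv\bigcup_{\rho\ni a}s_\rho\quad(a\in[m]),\qquad C_v=\conv\bigcup_\rho I_{\rho,v}\quad(v\in V).
\]
By (i) and (ii), the function $\sum_{a\in\rho}h_{\rho,a}$ is nonnegative on $\bigcap_{a\in\rho}C_a$. By (i) and (iii), it is negative on $C_v\setminus I_{\rho,v}$. Therefore $C_v\cap\bigcap_{a\in\rho}C_a=I_{\rho,v}$. It follows that $\rho\cup\{v,w\}$ is a face of the nerve exactly when $vw$ is an edge of $G_\rho$. So different choices of the graphs give different nerves.
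\end{proof}

To obtain the lower bound in Theorem~\ref{thm:general}, take $m=\lfloor(1-1/d)n\rfloor$ and use the estimate $\log f_1(t)=2t\log t-O(t)$ from \cite{BJ} or from Theorem~\ref{thm:line}.

\section{Nerves in the plane: proof of Theorem \ref{thm:plane}}

The inequality $\log f_2(n)\ge\frac34n^2\log n-O(n^2)$ is \cite[Proposition~8]{BJ}. We prove the matching upper bound.

Section~\ref{sec:general} spends $2\log n$ on each pair of sets, in order to record two degrees. We shall see that if two sets overlap substantially, then their degrees can be predicted almost exactly from a short description of the family. The other intersecting pairs behave like tangencies, and planarity limits them to about three quarters of all pairs.

\paragraph{Intervals.}
Let $\Delta$ be the nerve of polygons $C_1,\dots,C_n$. After a slight enlargement and an affine map, we may assume that they have nonempty interiors, have no vertical edges, and lie in the strip $0<x<1$. Then
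\[
C_i=\{(x,y):0\le x\le1,\ B_i(x)\le y\le T_i(x)\},
\]
where $B_i$ is the maximum of the affine functions defining the bottom edges of $C_i$, and $T_i$ is the minimum of those defining the top edges. These functions are piecewise linear on all of $[0,1]$, with $B_i$ convex and $T_i$ concave.

Let $E$ be the set of ordered pairs $(i,j)$ with $C_i\cap C_j\ne\emptyset$, including those with $i=j$. For $(i,j)\in E$ the set
\[
J_{ij}=\{x\in[0,1]:B_i(x)\le T_j(x)\}
\]
is a nonempty interval $[\ell_{ij},r_{ij}]$. In particular, $J_{ii}$ is the projection of $C_i$. Let $\Gamma$ be the graph on $E$ in which two distinct pairs are adjacent if they have the same first entry or the same second entry. Define $D^\pm$ as in Lemma~\ref{lem:degrees}.

\begin{lemma}\label{lem:rook}
The complex $\Delta$ is determined by $E$, $D^+$ and $D^-$.
\end{lemma}

\begin{proof}
A nonempty set $\sigma$ is a face if and only if $\sigma\times\sigma\subseteq E$ and the intervals $J_{ij}$ with $i,j\in\sigma$ have a common point. By Lemma~\ref{lem:degrees}, it suffices to show that if they have no common point, then two of them are disjoint and adjacent in $\Gamma$.

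Some two of them, say $J_{ij}$ and $J_{i'j'}$, are disjoint. At a point $x$ strictly between them, $B_i(x)+B_{i'}(x)>T_j(x)+T_{j'}(x)$. So one of $J_{ij'}$ and $J_{i'j}$ misses $x$. That interval lies on one side of $x$. It is disjoint from, and adjacent to, whichever of $J_{ij}$ and $J_{i'j'}$ lies on the other side.
\end{proof}

\paragraph{Two approximations.}
Let $n$ be large and $L=\lceil\log n\rceil$. For $(i,j)\in E$ fix a point $p_{ij}=p_{ji}\in C_i\cap C_j$, with $p_{ii}$ the leftmost point of $C_i$. A \emph{gap} of a finite subset of $[0,1]$ is an open interval between two consecutive elements. For each $i$ we choose two finite subsets of $[0,1]$.
\begin{itemize}
\item The \emph{coarse marks} of $i$ include $0$, $1$ and the endpoints of $J_{ii}$. There are at most $L^4+4$ of them. Each coarse gap contains the $x$-coordinate of $p_{ik}$ for at most $n/L^4$ indices $k$.
\item The \emph{fine marks} of $i$ include the coarse marks. There are $O(n/L)$ of them. Each fine gap contains at most $L$ of the numbers $\ell_{ik},r_{ik},\ell_{ki},r_{ki}$, over all $k$ and counted with multiplicity.
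\end{itemize}
To obtain them, sort the relevant list of numbers and mark every $\lceil n/L^4\rceil$th term, or every $L$th term, respectively.

Let $B_i^0,T_i^0$ be the piecewise linear interpolants of $B_i,T_i$ at the coarse marks of $i$, and let $\tilde B_i,\tilde T_i$ be the interpolants at the fine marks. Interpolation preserves convexity and concavity, and
\[
B_i\le\tilde B_i\le B_i^0,\qquad T_i^0\le\tilde T_i\le T_i .
\]
Call $(i,j)\in E$ \emph{shallow} if $B_i^0>T_j^0$ on all of $[0,1]$, and \emph{deep} otherwise.

\paragraph{Shallow pairs.}
The constant $\frac34$ comes from the non-planarity of $K_5$, as it does in the enumeration of string graphs \cite{PT} and of intersection graphs of plane convex sets \cite{PRY}.

\begin{proposition}\label{prop:shallow}
There are at most $\bigl(\frac38+O(1/L)\bigr)n^2$ shallow pairs.
\end{proposition}

\begin{proof}
The endpoints of $J_{ii}$ are coarse marks, so $B_i^0\le T_i^0$ on $J_{ii}$. Hence $(i,i)$ is deep. Also, $(i,j)$ and $(j,i)$ cannot both be shallow, since at a point of $J_{ii}\cap J_{jj}$ we would get $B_i^0>T_j^0\ge B_j^0>T_i^0\ge B_i^0$. So the shallow pairs correspond bijectively to the edges of a simple graph $G$ on $[n]$.

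For each shallow pair $(i,j)$ choose an affine function $\lambda$ with $T_j^0<\lambda<B_i^0$ on $[0,1]$, and call its graph the \emph{separator} of $i$ and $j$. The set $\{x\in[0,1]:B_i(x)\le\lambda(x)\}$ is convex and contains no coarse mark of $i$, so it lies within one coarse gap. Consequently $p_{ii}$ is strictly above the separator, and so is $p_{ik}$ for all but at most $n/L^4$ of the indices $k$ for which it is defined. Likewise, $p_{jj}$ and all but at most $n/L^4$ of the points $p_{jk}$ are strictly below it. If $k\notin\{i,j\}$ is one of these exceptional indices, call the triple $\{i,j,k\}$ \emph{bad}. In total there are at most $n^3/L^4$ bad triples.

Every copy of $K_5$ in $G$ contains a bad triple. Suppose not, and draw each edge $ij$ of the copy as the polygonal path $p_{ii}p_{ij}p_{jj}$. For four distinct vertices $i,j,k,m$ of the copy, the segments $p_{ii}p_{ik}$ and $p_{jj}p_{jm}$ lie strictly on opposite sides of the separator of $i$ and $j$. So vertex-disjoint edges of $K_5$ have disjoint images. By the van Kampen--Flores theorem \cite{Matousek}, no continuous map $K_5\to\R^2$ has this property.

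A uniformly random $L$-subset of $[n]$ contains a bad triple with probability $O(1/L)$. If it contains none, then it spans at most $3L^2/8$ edges of $G$, by Tur\'an's theorem. Taking expectations gives
\[
\frac{e(G)}{\binom n2}\le\frac{3L^2/8}{\binom L2}+O(1/L)=\frac34+O(1/L).\qedhere
\]
\end{proof}

\paragraph{Deep pairs.}
Define the counting functions
\[
A_i(x)=\#\{k:(i,k)\in E,\ \ell_{ik}\le x\},\qquad A'_j(x)=\#\{k:(k,j)\in E,\ \ell_{kj}\le x\},
\]
so that $D^+(i,j)=A_i(r_{ij})+A'_j(r_{ij})-2$. For a deep pair $(i,j)$, the number
\[
\tilde r_{ij}=\max\{x\in[0,1]:\tilde B_i(x)\le\tilde T_j(x)\}
\]
exists and belongs to $J_{ij}$. Let $\alpha_{ij}$ and $\alpha'_{ij}$ be the largest fine marks of $i$ and of $j$, respectively, that do not exceed $\tilde r_{ij}$. We predict that $D^+(i,j)$ equals $A_i(\alpha_{ij})+A'_j(\alpha'_{ij})-2$. The error is the nonnegative integer
\[
\varepsilon_{ij}=\bigl(A_i(r_{ij})-A_i(\alpha_{ij})\bigr)+\bigl(A'_j(r_{ij})-A'_j(\alpha'_{ij})\bigr).
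\]

\begin{proposition}\label{prop:deep}
The sum of $\varepsilon_{ij}$ over all deep pairs is $O(n^2L^5)$.
\end{proposition}

\begin{proof}
Reflection in the $x$-axis exchanges bottoms with tops and $(i,j)$ with $(j,i)$, and so it exchanges the two parts of the error. It therefore suffices to count the triples $(i,j,k)$ such that $(i,j)$ is deep, $(i,k)\in E$ and $\alpha_{ij}<\ell_{ik}\le r_{ij}$.

For at most $n^2L$ of these triples, $\ell_{ik}$ lies in the fine gap of $i$ that begins at $\alpha_{ij}$. Consider any other triple, and write $x_0=\ell_{ik}$. The fine mark $\mu$ of $i$ that follows $\alpha_{ij}$ satisfies
\[
\tilde r_{ij}<\mu\le x_0\le r_{ij}.
\]

\emph{Step 1: $x_0$ and $r_{ij}$ lie in the same fine gap of $j$.}
The concave function $\tilde T_j-B_i$ is nonnegative at $\tilde r_{ij}$. It is negative at $\mu$, because $B_i(\mu)=\tilde B_i(\mu)$ and $\mu>\tilde r_{ij}$. Hence it is negative on $[\mu,1]$. Since $[x_0,r_{ij}]\subseteq J_{ij}$, we obtain
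\begin{equation}\label{eq:between}
\tilde T_j<B_i\le T_j\quad\text{on }[x_0,r_{ij}].
\end{equation}
Thus $[x_0,r_{ij}]$ contains no fine mark of $j$, and lies in a single fine gap $(\beta,\beta')$ of $j$.

\emph{Step 2: this gap is determined by $j$, $k$ and one coarse mark of $j$.}
As $x_0>0$ is the left endpoint of $J_{ik}$, we have $T_k(x_0)=B_i(x_0)$, and $T_k<B_i$ on $[0,x_0)$. Let $\lambda$ be the affine function that agrees with $B_i$ on a short interval ending at $x_0$. Then $\lambda\le B_i$ on $[0,1]$. The concave function $T_k-\lambda$ vanishes at $x_0$ and is negative just to its left, so
\begin{equation}\label{eq:below}
T_k<\lambda\quad\text{on }[0,x_0).
\end{equation}

Since $(i,j)$ is deep, there is a point $y$ with $T_j^0(y)\ge B_i^0(y)\ge\lambda(y)$, and it satisfies $y\le\tilde r_{ij}<x_0$. On the other hand, $T_j^0(x_0)\le\tilde T_j(x_0)<\lambda(x_0)$ by \eqref{eq:between}. So the maximum of the piecewise linear function $T_j^0-\lambda$ on $[0,x_0]$ is nonnegative, and is attained at a coarse mark $w<x_0$ of $j$. As $w$ is also a fine mark, $w\le\beta$.

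We have $T_j\ge\lambda$ at $w$ and, by \eqref{eq:between}, at $x_0$. By concavity the same holds on $[w,x_0]$. Both $w$ and $\beta$ are fine marks of $j$, so $\tilde T_j\ge\lambda$ on $[w,\beta]$. Now \eqref{eq:below} gives $T_k<\tilde T_j$ on $[w,\beta]$, whereas \eqref{eq:between} gives $T_k(x_0)>\tilde T_j(x_0)$. Therefore $(\beta,\beta')$ is the first fine gap of $j$ to the right of $w$ in which $T_k$ exceeds $\tilde T_j$ somewhere. This description involves only $j$, $k$ and $w$.

There are at most $n^2(L^4+4)$ choices for $(j,k,w)$. Each determines the gap, and the gap contains $r_{ij}$ for at most $L$ indices $i$. The total is $O(n^2L^5)$.
\end{proof}

\paragraph{Proof of Theorem \ref{thm:plane}.}
We bound the number of pairs $(E,D^+)$ that can arise. Let $\nu=O(n^2/L)$ be the total number of fine marks. The pair $(E,D^+)$ can be recovered from the following data.
\begin{enumerate}
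\item The set $E$ and its subset of shallow pairs. There are at most $3^{n^2}$ possibilities.

\item For each $i$, the number of fine marks of $i$, and the values of $A_i$ and $A'_i$ at these marks, listed from left to right. There are $n^{O(\nu)}=e^{O(n^2)}$ possibilities.

\item For each deep pair, the ranks of $\alpha_{ij}$ and $\alpha'_{ij}$ among the fine marks of $i$ and of $j$.

Between consecutive marks of $i$ or $j$ the function $\tilde T_j-\tilde B_i$ is affine. So there is a last such mark $\gamma$ at which it is nonnegative, and no fine mark of $i$ or $j$ lies in $(\gamma,\tilde r_{ij}]$. The two ranks are thus determined by the order of the marks and the signs of $\tilde T_j-\tilde B_i$ at them. These in turn are determined by the differences of $x$-coordinates and the orientations of triples among the $2\nu$ points $(x,B_i(x))$ and $(x,T_i(x))$, where $i\in[n]$ and $x$ is a fine mark of $i$. Hence we need only the signs of $O(\nu^3)$ polynomials of degree at most $2$ in $3\nu$ real variables.

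By Warren's theorem \cite{Warren,PR}, any $s\ge t$ polynomials of degree at most $2$ in $t$ variables have at most $(O(s/t))^t$ sign patterns, zeros allowed. (Its use for point configurations is due to Goodman and Pollack \cite{GoodmanPollack}.) So there are $\nu^{O(\nu)}=e^{O(n^2)}$ possibilities.

\item The errors $\varepsilon_{ij}$ of the deep pairs. These are at most $n^2$ nonnegative integers, with sum $O(n^2L^5)$ by Proposition~\ref{prop:deep}. There are at most $\binom{O(n^2L^5)}{n^2}=e^{O(n^2\log L)}$ possibilities.

\item The values of $D^+$ on the shallow pairs. Each is less than $2n$, so by Proposition~\ref{prop:shallow} there are at most $\exp\bigl(\frac38n^2\log n+O(n^2)\bigr)$ possibilities.
\end{enumerate}
Thus $(E,D^+)$ takes at most $\exp\bigl(\frac38n^2\log n+O(n^2\log\log n)\bigr)$ values. The reflection $x\mapsto1-x$ preserves $E$ and exchanges $D^+$ with $D^-$, so the same bound holds for $(E,D^-)$. By Lemma~\ref{lem:rook}, $f_2(n)$ is at most the square of this bound.\qed

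\section{From orders to graphs: proof of Theorem \ref{thm:line}}

Closed intervals $I_1,\dots,I_n$ define an \emph{interval order} on $[n]$, in which $u<v$ if $I_u$ ends before $I_v$ begins. Interval graphs are the incomparability graphs of these orders. Brightwell and Keller \cite[Theorem~6]{BK} proved that the number of interval orders on $[n]$ is
\begin{equation}\label{eq:BK}
a(n)=\bigl(1+O(1/n)\bigr)\frac{12\sqrt3}{\pi^{5/2}}(n!)^2\sqrt n\Bigl(\frac6{\pi^2}\Bigr)^n .
\end{equation}
An order and its reverse have the same graph, and they are distinct unless the order is an antichain. So $f_1(n)\le(a(n)+1)/2$.

A subset $S$ of a poset is \emph{autonomous} if each element outside $S$ is above all of $S$, below all of $S$, or incomparable to all of $S$. It is a consequence of Gallai's work \cite{Gallai} (see \cite{DPW}) that two finite posets have the same incomparability graph if and only if one is obtained from the other by successively reversing the order inside autonomous sets. Call an order \emph{good} if all its proper autonomous subsets are antichains. A good order shares its graph only with its reverse, so $f_1(n)$ is at least half the number of good interval orders. Theorem~\ref{thm:line} now follows from \eqref{eq:BK} and the next proposition.

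\begin{proposition}
All but $O(a(n)/\log n)$ interval orders on $[n]$ are good.
\end{proposition}

\begin{proof}
Let $P$ be an interval order with an autonomous set $S$ that is not an antichain, where $k=|S|$ satisfies $2\le k\le n-1$. Then $P$ is determined by $S$, the order on $S$, and the order that remains when all but the least-labeled element of $S$ are deleted. By \eqref{eq:BK}, the number of possibilities with $k\ge3$ is at most
\[
\sum_{k=3}^{n-1}\binom nka(k)a(n-k+1)=O\biggl(a(n)\sum_{k=3}^{n-1}\frac{(n-k+1)^2\sqrt k}{\binom nk}\biggr)=O\Bigl(\frac{a(n)}{\sqrt n}\Bigr).
\]
Indeed, in the last sum the terms with $4\le k\le n-4$ are $O(n^{-3/2})$, and the other four terms are $O(n^{-1/2})$.

It remains to treat $S=\{u,v\}$ with $u<v$ in $P$. Call an element of an order \emph{simplicial} if the elements incomparable to it form an antichain. The element $u$ is simplicial in $P-v$. Otherwise two disjoint intervals would each meet both of the disjoint intervals $I_u$ and $I_v$, which is impossible. The order $P$ is determined by $v$, $P-v$ and $u$. So the number of possibilities is at most $n\,a(n-1)$ times the average number of simplicial elements in an interval order on $N=n-1$ elements. Since $a(n)/a(n-1)=\Theta(n^2)$, it suffices to show that this average is $O(N/\log N)$.

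The interval of a simplicial element has a point in common with all the intervals that meet it. We can shrink it to that point without changing the order, and we can do so for each simplicial element in turn. Replacing endpoints by their ranks, we may also assume that they lie in $[2N]$. Hence at most $2^N(2N)^{2N-s}$ interval orders have $s$ or more simplicial elements. By \eqref{eq:BK}, they form a fraction at most $e^{O(N)}N^{-s}$ of all interval orders. This is less than $1/N$ when $s=\lceil CN/\log N\rceil$ and $C$ is a large constant. The average is therefore at most $s+1$.
\end{proof}

\section{Counting collapsible complexes: proof of Theorem \ref{thm:collapsible}}

\paragraph{Lower bound.}
The construction is the combinatorial counterpart of Corollary~\ref{cor:lower}. Partition $[n]$ into $V$ and $W$ with $|V|=\lfloor n/(d+1)\rfloor$. For each $\rho\in\binom Wd$ choose any set $V_\rho\subseteq V$, and let
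\[
\Delta=\{\sigma\subseteq[n]:|\sigma\cap W|<d\}\cup\bigcup_{\rho}2^{\rho\cup V_\rho}.
\]
The only maximal face containing $\rho$ is $\rho\cup V_\rho$, so we may collapse the $d$-subsets of $W$ one by one. Next we collapse the smaller subsets $\eta\subseteq W$ in order of decreasing size. When the turn of $\eta$ comes, the only maximal face containing it is $\eta\cup V$. Thus $\Delta$ is $d$-collapsible. It determines the sets $V_\rho$, so
\[
\log_2g_d(n)\ge|V|\binom{|W|}d=\Bigl(\frac d{d+1}\Bigr)^d\frac{n^{d+1}}{(d+1)!}-O(n^d).
\]

\paragraph{Upper bound.}
We use three standard properties of $d$-collapsible complexes \cite{Wegner,Tancer}. Their induced subcomplexes are $d$-collapsible. Their homology vanishes in degrees $d$ and above. They have the Helly property: a set with at least $d+1$ elements is a face if all its $(d+1)$-subsets are.

Let $\mathcal P$ be the class of $(d+1)$-uniform hypergraphs whose edges are exactly the $(d+1)$-element faces of some $d$-collapsible complex, and let $\mathcal P_n$ consist of its members on $[n]$. The class is closed under isomorphism and under taking induced subhypergraphs, and the Helly property gives $g_d(n)\le2^{O(n^d)}|\mathcal P_n|$.

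A \emph{template} is a pair $(H,F)$ of disjoint subsets of $\binom{[n]}{d+1}$ such that $H\cup F'\in\mathcal P_n$ for every $F'\subseteq F$. Dotson and Nagle \cite{DN} (see also \cite{Terry}) proved that every class of $(d+1)$-uniform hypergraphs with these two closure properties satisfies
\[
\log_2|\mathcal P_n|=\max_{(H,F)}|F|+o(n^{d+1}),
\]
where the maximum is over templates. So it suffices to prove the following.

\begin{proposition}\label{prop:template}
Every template satisfies $|F|\le\bigl((\frac d{d+1})^d+o(1)\bigr)\binom n{d+1}$.
\end{proposition}

Fix a template, and a $d$-collapsible complex $\Delta$ whose set of $(d+1)$-element faces is $H\cup F$. We first show that a face of $\Delta$ can contain members of $F$ only in a restricted way.

\begin{lemma}\label{lem:star}
If distinct sets $e,e'\in F$ lie in a common face of $\Delta$, then $|e\cap e'|=d$.
\end{lemma}

\begin{proof}
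Let $S=e\cup e'$. Let $\Sigma$ and $\Sigma'$ consist of the subsets of $S$ that do not contain $e$ and $e'$, respectively. Both complexes are cones, and their union is the boundary of the simplex $S$. By the Mayer--Vietoris sequence, $\Sigma\cap\Sigma'$ has nonzero reduced homology in degree $|S|-3$.

Take a $d$-collapsible complex whose set of $(d+1)$-element faces is $(H\cup F)\setminus\{e,e'\}$. By the Helly property, its subcomplex induced on $S$ has the same faces of size at least $d+1$ as $\Sigma\cap\Sigma'$. The two complexes therefore have the same homology in degrees $d$ and above. It follows that $|S|-3<d$, and so $|S|=d+2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:template}]
For $k\ge1$, let $p_k$ be the probability that a uniformly random $(d+k)$-subset of $[n]$ is a face of $\Delta$. Let $q_k$ be the probability that it is a face containing no member of $F$. Then $|F|=(p_1-q_1)\binom n{d+1}$. Below, $k$ is fixed as $n\to\infty$, and the error terms are uniform over templates.

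\emph{Step 1: a formula for $p_k$.}
This step follows Alon and Kalai \cite{AK}. Take a sequence of $d$-collapses that removes all of $\Delta$, and let the $i$th of them remove the faces $\sigma$ with $\sigma_i\subseteq\sigma\subseteq\tau_i$. If $|\sigma_i|<d$ and $v\in\tau_i\setminus\sigma_i$, we may instead collapse $\sigma_i\cup\{v\}$ and then $\sigma_i$. By repeating this, we arrange that $|\sigma_i|=d$ whenever $\tau_i\ne\sigma_i$.

For $1\le j\le n$, let $N_j$ be the number of indices $i$ with $|\tau_i|\ge d+j$. The skew two-families theorem \cite{Frankl,Kalai} states that a sequence of pairs of sets $(X_i,Y_i)$ with $|X_i|\le a$, $|Y_i|\le b$, $X_i\cap Y_i=\emptyset$ and $X_i\cap Y_{i'}\ne\emptyset$ for $i<i'$ has length at most $\binom{a+b}a$. It applies to the pairs $(\sigma_i,[n]\setminus\tau_i)$, since $\sigma_i\not\subseteq\tau_{i'}$ for $i<i'$. This gives $N_j\le\binom{n-j}d$. Hence the function $\varphi(x)=N_{\lceil xn\rceil}/\binom nd$ on $(0,1]$ satisfies
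\begin{equation}\label{eq:phi}
0\le\varphi(x)\le(1-x)^d .
\end{equation}
The number of faces of size $d+k$ is $\sum_{i:|\tau_i|>d}\binom{|\tau_i|-d}k=\sum_jN_j\binom{j-1}{k-1}$. Therefore
\begin{equation}\label{eq:pk}
p_k=\frac{(d+k)!}{d!\,(k-1)!}\int_0^1x^{k-1}\varphi(x)\,dx+o(1).
\end{equation}

\emph{Step 2: a lower bound on $q_1$.}
Call a face \emph{exceptional} if it contains members of $F$ and these have fewer than $d$ elements in common. If the members of a family of $(d+1)$-sets pairwise share $d$ elements, then either they all contain one $d$-set, or their union has $d+2$ elements. By Lemma~\ref{lem:star}, this applies to the members of $F$ inside any $\tau_i$. If $\tau_i$ contains an exceptional face, the second alternative holds, and every exceptional face in $\tau_i$ contains that union. Since $N_1\le\binom nd$, at most $\binom nd\binom n{k-1}=o(n^{d+k+1})$ faces of size $d+k+1$ are exceptional.

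Choose a random $(d+k+1)$-set $\tau$ and delete a random element from it. The result is a uniformly random $(d+k)$-set. If $\tau$ is a face with no member of $F$, then so is the result. If $\tau$ is any other non-exceptional face, then the deletion destroys all its members of $F$ with probability at least $d/(d+k+1)$. Thus
\[
q_k\ge q_{k+1}+\frac d{d+k+1}(p_{k+1}-q_{k+1})-o(1)=\frac{(k+1)q_{k+1}+dp_{k+1}}{d+k+1}-o(1).
\]
Iterating this and using \eqref{eq:pk}, we find for every fixed $K\ge2$ that
\[
q_1\ge\sum_{k=2}^K\frac{d\,(d+1)!\,(k-1)!}{(d+k)!}\,p_k-o(1)=d(d+1)\int_0^1(x+\dots+x^{K-1})\varphi(x)\,dx-o(1).
\]

\emph{Step 3: optimization.}
By \eqref{eq:pk}, $p_1=(d+1)\int_0^1\varphi+o(1)$. Together with \eqref{eq:phi} this yields
\[
p_1-q_1\le(d+1)\int_0^1(1-x)^d\max\bigl(0,\,1-d(x+\dots+x^{K-1})\bigr)\,dx+o(1).
\]
As $K\to\infty$, the main term tends to
\[
(d+1)\int_0^{1/(d+1)}\bigl((1-x)^d-dx(1-x)^{d-1}\bigr)\,dx=(d+1)\Bigl[x(1-x)^d\Bigr]_0^{1/(d+1)}=\Bigl(\frac d{d+1}\Bigr)^d .\qedhere
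\]
\end{proof}

\section{Problems and remarks}

\begin{itemize}
\item For $d\ge3$ we have not determined the leading constant of $\log f_d(n)$, nor shown that $\log f_d(n)/(n^d\log n)$ converges. In the plane, Theorem~\ref{thm:general} gives the constants $\frac12$ and $1$, while the truth is $\frac34$. So both of its bounds may well be improvable in higher dimensions.

\item The question in \cite{BJ} about $f_2(n)$ was posed with a smaller error term than Theorem~\ref{thm:plane} provides. In our upper bound, only the errors $\varepsilon_{ij}$ contribute more than $O(n^2)$ beyond the main term. Is $\log f_2(n)=\frac34n^2\log n+O(n^2)$?

\item Almost all chordal graphs are split \cite{BRW}. In view of Theorem~\ref{thm:collapsible}, it is natural to ask whether almost all $d$-collapsible complexes have the form used in its lower bound, for some partition $[n]=V\cup W$.

\item The error term in Theorem~\ref{thm:line} comes from a crude bound on the number of simplicial elements in a random interval order. We expect that the true relative error is $O(1/n)$.
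\end{itemize}

\end{document}
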